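\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\DDB}{\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HW}{HW}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
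\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Fedder criterion for higher $F$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hypersurface $V(f)$ in characteristic $p>0$ is $m$-$F$-injective near a singular point $\m$ if and only if the divided power $f^{[(m+1)(p-1)]}$ is non-zero modulo $\m^{[p]}$. We give similar criteria for $m$-$F$-rational hypersurfaces and for $m$-$F$-injective complete intersections. It follows that $m$-$F$-injective hypersurfaces are $(m-1)$-$F$-rational, whereas $m$-$F$-injective complete intersections need not even be $F$-rational. Assuming the ordinarity conjecture, we also prove that $m$-Du Bois local complete intersections, with isolated singularities or not, have dense $m$-$F$-injective type.
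\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A complex local complete intersection $Y$ is \emph{$m$-Du Bois} if the maps $\Omega^j_Y\to\DDB^j_Y$ to its Du Bois complexes are isomorphisms for $j\le m$. For a hypersurface $V(f)$, this can be read from the equation: it means that the minimal exponent of $f$ is at least $m+1$ \cite{MOPW23,JKSY22}. Numerical criteria of this kind are behind much of the theory, including the theorem that $m$-Du Bois local complete intersections are $(m-1)$-rational \cite{FL24,CDM24}.

Kawakami and Witaszek \cite{KW24,KW26} used the Cartier operator to define counterparts of these notions in characteristic $p>0$, called $m$-$F$-injectivity and $m$-$F$-rationality. We recall the second in Section~\ref{s:rational}. We use the first in the form given for hypersurfaces by Musta\c{t}\u{a} and Witaszek \cite{MW26} (see Remark~\ref{rem:definitions}).

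\begin{definition}\label{def:inj}
A local complete intersection $Y$ of pure dimension $d$ over a perfect field of characteristic $p>0$ is \emph{$m$-$F$-injective} if $\codim_Y\Sing(Y)\ge 2m+1$ and
\[
C^{-1}\colon H^i_\m(\Omega^j_Y)\to H^i_\m\big(F_*\Omega^j_Y/B\Omega^j_Y\big)
\]
is injective for all closed points $\m$, all $j\le m$, and all $i\le d-j$.
\end{definition}

For $m=0$ the basic tool is Fedder's criterion \cite{Fed83}, which says that $V(f)$ is $F$-injective at $\m$ exactly when $f^{p-1}\notin\m^{[p]}$. We are not aware of an earlier characterisation in terms of equations for any $m>0$. The closest structural result is \cite[Theorem 1.3]{MW26}: for a hypersurface with small singular locus, injectivity for $j=m$ implies injectivity for $j<m$. In this paper we extend Fedder's criterion to all $m$ and all $p$.

The criterion uses divided powers. Let $X=\Spec S$ be smooth over a perfect field $k$ of characteristic $p>0$, and let $\p\in X$ be a point with residue field $\kappa$. Set
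\[
A_\p:=S_\p/\p^{[p]}S_\p\cong\kappa[x_1,\dots,x_h]/(x_1^p,\dots,x_h^p).
\]
For $f\in\p^2S_\p$, write the class of $f$ as $\mu_1+\dots+\mu_l$, where each $\mu_i$ is a scalar multiple of a monomial of degree at least two, and put
\begin{equation}\label{eq:formula}
f^{[N]}=\sum_{\substack{n_1+\dots+n_l=N\\ 0\le n_i<p}}\frac{\mu_1^{n_1}\cdots\mu_l^{n_l}}{n_1!\cdots n_l!}\in A_\p.
\end{equation}
This element is independent of all choices (Section~\ref{ss:dp}). Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $D=V(f)$ be a hypersurface in $X$ and let $m\ge0$.
\begin{enumerate}
\item $D$ is $m$-$F$-injective in a neighbourhood of a closed point $\m\in\Sing(D)$ if and only if
\[
f^{[(m+1)(p-1)]}\ne0\quad\text{in }A_\m.
\]
\item $D$ is $m$-$F$-rational if and only if
\[
\p\cdot f^{[(m+1)(p-1)]}\ne0\quad\text{in }A_\p
\]
for every point $\p\in\Sing(D)$, closed or not.
\end{enumerate}
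\end{theorem}

\noindent No assumption is made on the singular locus: the codimension bounds in the two definitions follow from the non-vanishing. When $m<p$, the condition in (1) reads
\[
f^{p-1-m}\Delta(f)^m\notin\m^{[p]},\qquad\text{where}\quad \Delta(f)=\tfrac1p\Big(\big(\textstyle\sum\mu_i\big)^p-\sum\mu_i^p\Big).
\]
For example, $x_1^{a_1}+\dots+x_n^{a_n}$, with all $a_i\ge2$, is $m$-$F$-injective near the origin if and only if $\sum\lfloor (p-1)/a_i\rfloor\ge(m+1)(p-1)$. Over $\bC$, it is $m$-Du Bois if and only if $\sum1/a_i\ge m+1$.

For a complete intersection, the divided power is replaced by a matrix. Given $f_1,\dots,f_r\in\p$ and $\bu\in\bZ^r$, we write $f^{[\bu]}=\prod f_i^{[u_i]}$ in the divided power envelope $\Gamma_\p\supseteq A_\p$ of $\p$, with $f^{[\bu]}=0$ if some $u_i<0$. For $\bb\in\bZ^r_{\ge0}$, set $\bb^*=p\bb+(p-1,\dots,p-1)$. We define
\[
\HW_j:=\big(f^{[\bb^*-\ba]}\big)_{\bb,\ba},\qquad \bb,\ba\in\bZ_{\ge0}^r,\quad |\bb|,|\ba|\le j,
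\]
with rows indexed by $\bb$.

\begin{theorem}\label{thm:lci}
Let $Y=V(f_1,\dots,f_r)\subseteq X$ have pure codimension $r$. Then $Y$ is $m$-$F$-injective in a neighbourhood of a closed point $\m\in Y$ if and only if, for every $0\le j\le m$, the rows of $\HW_j$ at $\m$ are linearly independent over the residue field.
\end{theorem}

\noindent In particular, $m$-$F$-injectivity near $\m$ depends only on the equations modulo $\m^{[p]}$. The criteria also have the following consequences.

\begin{corollary}\label{cor:main}
Let $D$ be a hypersurface and $Y$ a local complete intersection over $k$.
\begin{enumerate}
\item If $D$ is $m$-$F$-injective and $m\ge1$, then $D$ is $(m-1)$-$F$-rational.
\item If $m<\codim_D\Sing(D)$ and $C^{-1}$ is injective on $H^{\dim D-m}_\m(\Omega^m_D)$ at every closed point, then $D$ is $m$-$F$-injective.
\item Let $f\in k[x_1,\dots,x_n]$ and $g\in k[y_1,\dots,y_{n'}]$ define hypersurfaces singular at the origins. If these are $m$-$F$-injective and $m'$-$F$-injective, respectively, then $V(f+g)$ is $(m+m'+1)$-$F$-injective near the origin.
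\item If an effective Cartier divisor on $Y$ is $m$-$F$-injective, then so is $Y$ near that divisor.
\end{enumerate}
\end{corollary}

\noindent Part (2) recovers \cite[Theorem 1.3]{MW26} under a weaker hypothesis, and adds the conclusion $\codim_D\Sing(D)\ge2m+1$.

The results of \cite{FL24,CDM24} suggest that part (1) should hold for all local complete intersections. In fact, both (1) and (2) fail in higher codimension, in every characteristic.

\begin{theorem}\label{thm:examples}
Let $k$ be algebraically closed of characteristic $p>0$ and let $m\ge1$. There are affine complete intersections $Y_1$ and $Y_2$ over $k$, of codimension $m+1$ and dimension $d\ge 2m+1$, each with one singular point, such that:
\begin{enumerate}
\item $Y_1$ is $m$-$F$-injective but not $F$-rational;
\item $Y_2$ satisfies the injectivity in Definition~\ref{def:inj} for $1\le j\le m$, but is not $F$-injective.
\end{enumerate}
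\end{theorem}

Finally, we consider reduction from characteristic zero. Assuming the ordinarity conjecture, \cite{KW24} shows that isolated $m$-Du Bois singularities have dense $m$-$F$-injective type. A treatment of non-isolated singularities is announced there, but to our knowledge it has not appeared. We settle the case of local complete intersections. This is the only conditional result of the paper.

\begin{theorem}\label{thm:dense}
Assume the ordinarity conjecture (Conjecture~\ref{conj:ord}). Let $Y$ be a complex local complete intersection with $m$-Du Bois singularities. Then $Y$ has a model over a finitely generated subring $\Lambda\subseteq\bC$ whose fibres over a dense set of closed points of $\Spec\Lambda$ are $m$-$F$-injective.
\end{theorem}

Let us describe the proof of the criteria and the earlier ideas that it uses. We restate $m$-$F$-injectivity as the transversality of the Hodge and conjugate filtrations on local cohomology, using the de Rham complex of the divided power envelope of $Y$. This complex and its two filtrations are standard \cite{BO78,Bha12}, and the transversality is a local version of Katz's higher Hasse--Witt conditions \cite{Kat72}. As in \cite{Fed83} and \cite{MW26}, it suffices to test injectivity on the socle. The main observation is that the socle is the solution space of a differential equation which divided powers solve explicitly (Proposition~\ref{prop:socle}).

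Sums of the shape \eqref{eq:formula} occur in the congruences of Adolphson and Sperber for zeta functions of projective hypersurfaces \cite{AS17}; see also the Hasse--Witt matrices of \cite{BV23}. The operator $\Delta$ appears in the Fedder-type criterion for quasi-$F$-splitting \cite{KTY22}. The passage from local to global cohomology in Theorem~\ref{thm:dense} follows the strategy of \cite{MS11,BST17} for $m=0$.

\section{Preliminaries}

Until Section~\ref{s:char0}, we use the following notation.

\begin{setting}\label{setting}
Let $k$ be a perfect field of characteristic $p>0$ and let $X=\Spec S$ be smooth over $k$ of pure dimension $n$. Let $I=(f_1,\dots,f_r)$ define a subscheme $Y=\Spec R$ of pure dimension $d=n-r$. Set
\[
c:=\codim_Y\Sing(Y),
\]
with $c=\infty$ if $Y$ is smooth. For a point $\p\in Y$, we write $\kappa$ for its residue field, $e=\dim R_\p$, and $h=\dim S_\p=e+r$. The functor $H^i_\p$ is local cohomology of the localisation at $\p$.
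\end{setting}

A linear map out of a local cohomology module is injective if and only if it is injective on the socle $\Soc$, the submodule killed by $\p$. By local duality, for a finite $R$-module $M$,
\begin{equation}\label{eq:duality}
H^{e-j}_\p(M)\ \text{ is the Matlis dual of }\ \Ext^{j+r}_S(M,S)_\p.
\end{equation}
We will also need a form of the acyclicity lemma of Peskine and Szpiro.

\begin{lemma}\label{lem:depth}
Let $M^\bullet$ be a complex of maximal Cohen--Macaulay $R$-modules in degrees $0,\dots,l$.
\begin{enumerate}
\item We have $H^i_\p(M^\bullet)=0$ for $i<e$, and $H^e_\p(M^\bullet)=\ker\big(H^e_\p(M^0)\to H^e_\p(M^1)\big)$.
\item If $l\le c$ and the sheaves $\cH^i(M^\bullet)$ for $i<l$ vanish on the smooth locus, then they vanish everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because each term has local cohomology only in degree $e$. If (2) fails, take the least $i$ with $\cH^i(M^\bullet)\ne0$ and a generic point $\p$ of its support. Then $H^i_\p(M^\bullet)=\cH^i(M^\bullet)_\p\ne0$, although $i<l\le c\le e$.
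\end{proof}

\subsection{The Cartier operator}
For a scheme $W$ of finite type over $k$, we denote the boundaries and cycles of $F_*\Omega^\bullet_W$ by $B\Omega^j_W$ and $Z\Omega^j_W$, and set $G\Omega^j_W=F_*\Omega^j_W/B\Omega^j_W$. The inverse Cartier operator
\[
C^{-1}\colon\Omega^j_W\to Z\Omega^j_W/B\Omega^j_W\subseteq G\Omega^j_W
\]
is the multiplicative map with $a\mapsto a^p$ and $da\mapsto a^{p-1}da$. It is $\cO_W$-linear and functorial in $W$. When $W$ is smooth, it is an isomorphism onto $Z\Omega^j_W/B\Omega^j_W$, and its inverse defines $C\colon Z\Omega^j_W\to\Omega^j_W$. In that case $B\Omega^j_W$, $Z\Omega^j_W$, and $G\Omega^j_W$ are locally free, and
\begin{equation}\label{eq:GB}
0\to\Omega^j_W\xrightarrow{C^{-1}}G\Omega^j_W\xrightarrow{d}B\Omega^{j+1}_W\to0
\end{equation}
is exact (see \cite[Section 2.2]{MW26}).

\subsection{Divided powers}\label{ss:dp}
We refer to \cite[\S3]{BO78} for divided powers, and write $P\langle t\rangle$ for the divided power polynomial algebra over a ring $P$. In characteristic $p$, Lucas' theorem gives
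\begin{equation}\label{eq:lucas}
t^{[pb+a]}=t^{[pb]}\,\frac{t^a}{a!}\quad(0\le a<p),\qquad t^{[l]}\,t^{[pb+p-1]}=0\quad(p\nmid l).
\end{equation}

Fix $\p\in X$. Choose a regular system of parameters $x_1,\dots,x_h$ of $S_\p$, and lifts $x_{h+1},\dots,x_n$ of a separating transcendence basis of $\kappa/k$. Then $dx_1,\dots,dx_n$ is a basis of $\Omega^1_{S_\p}$. The completion of $S_\p$ is $\kappa[[x_1,\dots,x_h]]$, where $\kappa$ is the coefficient field containing $k(x_{h+1},\dots,x_n)$. The divided power envelope of the maximal ideal of $S_\p$ is therefore
\[
\Gamma_\p=\kappa\langle x_1,\dots,x_h\rangle,
\]
and the image of $S_\p$ in it is $A_\p$. Thus every $f\in\p S_\p$ has canonical divided powers $f^{[N]}\in\Gamma_\p$.

The derivations $\partial_1,\dots,\partial_n$ extend to $\Gamma_\p$, with $\partial_i$ acting on the coefficients for $i>h$. They satisfy $\partial_i(f^{[N]})=f^{[N-1]}\partial_if$. The first $h$ of them have common kernel $\kappa$, and the remaining ones have common kernel $\kappa^p$ on $\kappa$. Hence
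\begin{equation}\label{eq:poincare}
\{u\in\Gamma_\p:\partial_1u=\dots=\partial_nu=0\}=\kappa^p.
\end{equation}

\begin{lemma}\label{lem:dp}
Let $f\in\p^2S_\p$.
\begin{enumerate}
\item The element $f^{[N]}$ is given by \eqref{eq:formula}. In particular, it lies in $\p^{2N}A_\p$.
\item If $f^{[N+1]}\ne0$, then $\p\cdot f^{[N]}\ne0$.
\item There is an integer $\nu=\nu_\p(f)$ such that $f^{[0]},\dots,f^{[\nu]}$ are linearly independent over $\kappa$ and $f^{[N]}=0$ for $N>\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\mu_i$ is a product $yz$ with $y,z\in\p A_\p$, so $\mu_i^{[N]}=y^Nz^{[N]}=0$ for $N\ge p$. The addition formula for divided powers now gives (1).

Let $\ord$ denote the $\p$-adic order on $A_\p$. All exponents in $A_\p$ are less than $p$, so for $0\ne u\in\p A_\p$ there is $i\le h$ with $\ord(\partial_iu)=\ord(u)-1$. Apply this to $u=f^{[N+1]}$, for which $\partial_iu=f^{[N]}\partial_if$ with $\partial_if\in\p A_\p$. We obtain (2), and also $\ord f^{[N+1]}\ge\ord f^{[N]}+2$. Elements of distinct orders are linearly independent, which proves (3).
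\end{proof}

By \eqref{eq:formula} we have $f^{[p]}=-\Delta(f)$. For $m<p$ we have $(f^{[p]})^m=m!\,f^{[pm]}$ and $(m+1)(p-1)=pm+(p-1-m)$. Together with \eqref{eq:lucas}, this gives the reformulation stated after Theorem~\ref{thm:main}.

\subsection{Hasse--Witt matrices}
Let $t=(t_1,\dots,t_r)$. In $P\langle t\rangle$, we denote by $J^{[j]}$ the ideal spanned over $P$ by the $t^{[\ba]}$ with $|\ba|\ge j$. For $\p\in Y$, set
\[
s_i:=t_i-f_i,\qquad \sigma_\bb:=s^{[\bb^*]}=\sum_\ba(-1)^{|\bb^*|-|\ba|}f^{[\bb^*-\ba]}\,t^{[\ba]}\ \in\Gamma_\p\langle t\rangle.
\]
We say that \emph{condition $(H_j)$ holds at $\p$} if the $\sigma_\bb$ with $|\bb|\le j$ are linearly independent over $\kappa^p$ in $\Gamma_\p\langle t\rangle/J^{[j+1]}$. At a closed point $\kappa^p=\kappa$, so $(H_j)$ says that the rows of $\HW_j$ are linearly independent.

\begin{lemma}\label{lem:presentation}
Let $\m\in Y$ be a closed point.
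\begin{enumerate}
\item Condition $(H_j)$ at $\m$ is unchanged if $(f_1,\dots,f_r)$ is multiplied by an invertible matrix over the completion of $S_\m$.
\item If $f_1\notin\m^2$, then $(H_j)$ holds at $\m$ for $f_1,\dots,f_r$ on $X$ if and only if it holds for $f_2,\dots,f_r$ on $V(f_1)$.
\item If $(H_j)$ holds at $\m$, then it holds at all closed points of $Y$ near $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ be the matrix. The substitution $t\mapsto Mt$ preserves $J^{[j+1]}$ and sends $t-Mf$ to $Ms$. It is therefore enough to compare the elements $(Ms)^{[\bb^*]}$ with the $\sigma_\bb$, and we may assume that $M$ is diagonal or elementary. Note that $a^p\in\kappa$ for every $a\in\Gamma_\m$. The change $s_1\mapsto us_1$ multiplies $\sigma_\bb$ by the scalar $u^{pb_1}$ and by the unit $u^{p-1}$, which does not depend on $\bb$. By \eqref{eq:lucas}, the change $s_1\mapsto s_1+as_2$ sends $\sigma_\bb$ to
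\[
\sum_{l=0}^{b_1}\binom{b_2+l}{l}a^{pl}\,\sigma_{\bb-l\be_1+l\be_2},
\]
where the $\be_i$ are the standard basis vectors. This is a unitriangular $\kappa$-linear substitution preserving $|\bb|$. Neither change affects $(H_j)$.

(2) Take $x_1=f_1$. By (1), we may assume that $f_2,\dots,f_r$ do not involve $x_1$. A relation for $f_2,\dots,f_r$ gives one for $f_1,\dots,f_r$ after multiplication by $s_1^{[p-1]}$. Conversely, suppose that $\sum_b s_1^{[pb+p-1]}P_b\in J^{[j+1]}$, where $P_b$ is a linear combination of the elements $\sigma_{\bb'}$ for $f_2,\dots,f_r$ with $|\bb'|\le j-b$. Setting $t_1=0$ gives $\sum_b\pm x_1^{[pb+p-1]}P_b\in J^{[j+1]}$. The divided powers of $x_1$ form a basis of $\Gamma_\m$ over $\kappa\langle x_2,\dots,x_n\rangle$, so each $P_b$ lies in $J^{[j+1]}$.

(3) Shrink $X$ so that it has \'etale coordinates $y_1,\dots,y_n$. Consider the finite sums
\[
\widetilde f_i=\sum_{\alpha\ne0}(\partial_y^\alpha f_i)\,\xi^{[\alpha]}\in S\langle\xi_1,\dots,\xi_n\rangle.
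\]
At a closed point $\m'\in Y$, use the parameters $\xi_l=y_l-y_l(\m')$. By Taylor's formula, $\widetilde f_i$ specialises to the image of $f_i$ in $\Gamma_{\m'}$. Hence the rows of $\HW_j$ at $\m'$ are the specialisations of finitely many fixed elements of a free $S$-module. Their linear independence is an open condition.
\end{proof}

By repeating (2), we can always arrange that $I\subseteq\m^2$ when checking $(H_j)$ at $\m$. In particular, $(H_j)$ holds at smooth closed points, where we reach $r=0$.

\begin{lemma}\label{lem:codim}
If $(H_m)$ holds at every closed point of $Y$, then $c\ge2m+1$.
\end{lemma}

\begin{proof}
Let $\q$ be a generic point of $\Sing(Y)$. If some $f_i\notin\q^2S_\q$, we shrink $X$ around $\q$ and replace it by the smooth variety $V(f_i)$, using Lemma~\ref{lem:presentation}(2). After repeating this and shrinking again, we have $r\ge1$, $I\subseteq\q^2$, and $V(\q)$ is smooth, say of codimension $l$ in $X$.

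At a closed point $\m\in V(\q)$, choose parameters with $\q=(x_1,\dots,x_l)$. Formula \eqref{eq:formula} shows that $f^{[\bu]}\in\q^{2|\bu|}A_\m$, and this ideal is zero if $2|\bu|>l(p-1)$. A row of $\HW_m$ with $|\bb|=m$ has a non-zero entry $f^{[\bu]}$, and $|\bu|\ge(m+r)(p-1)$. Hence $l\ge2(m+r)$, and $V(\q)$ has codimension $l-r\ge2m+r$ in $Y$.
\end{proof}

For hypersurfaces, all relations among the $\sigma_b$ can be described.

\begin{lemma}\label{lem:hyp}
Let $r=1$, $\p\in\Sing(Y)$, and $\nu=\nu_\p(f_1)$. Let $l\ge0$. A linear combination $\sum\lambda_b\sigma_b$ with $\lambda_b\in\kappa$ lies in $J^{[l+1]}$ if and only if $\lambda_b=0$ whenever $pb+p-1-l\le\nu$. In particular, $(H_j)$ holds at $\p$ if and only if $\nu\ge(j+1)(p-1)$.
\end{lemma}

\begin{proof}
The coefficient of $t^{[a]}$ is $\sum_b\pm\lambda_bf_1^{[pb+p-1-a]}$. By Lemma~\ref{lem:dp}(3), it vanishes if and only if $\lambda_b=0$ whenever $0\le pb+p-1-a\le\nu$. Now let $a$ range over $0,\dots,l$.
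\end{proof}

\section{Proof of the criteria for higher $F$-injectivity}

\subsection{The Hodge and conjugate filtrations}
On $S\langle t\rangle\otimes_S\Omega^\bullet_S$, consider the differential
\[
\nabla(t^{[\ba]}\omega)=t^{[\ba]}d\omega+\sum_it^{[\ba-\be_i]}\,df_i\wedge\omega.
\]
It commutes with multiplication by each $s_i=t_i-f_i$. Set $\cD=S\langle t\rangle/(s_1,\dots,s_r)$. Since $f_i^p=t_i^p=0$ in $\cD$, we obtain a complex of $R$-modules
\[
L:=F_*(\cD\otimes_S\Omega^\bullet_S).
\]
Sending $J^{[1]}$ to zero defines a map of complexes $\pi\colon L\to F_*\Omega^\bullet_Y$. We now define a quotient $Q_j$ and a subcomplex $T_j$ of $L$, with $Q_{-1}=T_{-1}=0$.

\medskip\noindent\textbf{The quotient $Q_j$.} Put $Q_j^a=F_*(\cD/J^{[j+1-a]}\cD\otimes_S\Omega^a_S)$ for $0\le a\le j$. On the free $S$-module $J^{[l]}/J^{[l+1]}$, the element $s_i$ acts as $-f_i$. Hence the Koszul complex of $s_1,\dots,s_r$ on $S\langle t\rangle/J^{[l+1]}$ is a resolution of $\cD/J^{[l+1]}\cD$, and
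\[
J^{[l]}\cD/J^{[l+1]}\cD=\bigoplus_{|\ba|=l}R\,t^{[\ba]}=:R\langle t\rangle_l.
\]
It follows that the terms of $Q_j$ are maximal Cohen--Macaulay, and that
\begin{equation}\label{eq:Q}
0\to F_*K_j\to Q_j\to Q_{j-1}\to0
\end{equation}
is exact. Here
\[
K_j=\big[R\langle t\rangle_j\to R\langle t\rangle_{j-1}\otimes_S\Omega^1_S\to\dots\to R\otimes_S\Omega^j_S\big]
\]
lies in degrees $0,\dots,j$, with the $R$-linear differential $t^{[\ba]}\omega\mapsto\sum_it^{[\ba-\be_i]}df_i\wedge\omega$.

\medskip\noindent\textbf{The subcomplex $T_j$.} By \eqref{eq:lucas},
\begin{equation}\label{eq:decomp}
S\langle t\rangle=\bigoplus_\bb\big(S[t]/(t_1^p,\dots,t_r^p)\big)\,t^{[p\bb]},\qquad \cD=\bigoplus_\bb(S/I^{[p]})\,t^{[p\bb]}.
\end{equation}
Thus $L^a=\bigoplus_\bb(F_*\Omega^a_S\otimes_SR)\,t^{[p\bb]}$. Since $(p-1)!=-1$, the differential is
\[
\nabla(t^{[p\bb]}\omega)=t^{[p\bb]}d\omega-\sum_it^{[p(\bb-\be_i)]}f_i^{p-1}df_i\wedge\omega.
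\]
The forms $f_i^{p-1}df_i$ are closed, so the modules
\[
T^a_j=\bigoplus_{|\bb|<j-a}(F_*\Omega^a_S\otimes_SR)\,t^{[p\bb]}\ \oplus\bigoplus_{|\bb|=j-a}(Z\Omega^a_S\otimes_SR)\,t^{[p\bb]}
\]
form a subcomplex $T_j\subseteq L$ in degrees $0,\dots,j$. Each $T^a_j$ is a finite projective $R$-module and a direct summand of $L^a$.

Define $T_j\to K_j$ to be zero on the first sum, and $t^{[p\bb]}\omega\mapsto(-1)^{|\bb|}t^{[\bb]}C(\omega)$ on the second. Since $C(f_i^{p-1}df_i)=df_i$, this is a surjective map of complexes, and it kills $T_{j-1}$. Filter the kernel of $T_j/T_{j-1}\to K_j$ by $|\bb|$. The graded pieces are sums of the acyclic two-term complexes
\[
(F_*\Omega^a_S/Z\Omega^a_S)\otimes_SR\xrightarrow{\ d\ }B\Omega^{a+1}_S\otimes_SR.
\]
Therefore
\begin{equation}\label{eq:T}
T_j/T_{j-1}\to K_j\ \text{ is a quasi-isomorphism.}
\end{equation}

We write $\rho_j\colon T_j\to L\to Q_j$ for the composite, and also for the map that it induces on $H^e_\p$.

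\begin{proposition}\label{prop:models}
In Setting~\ref{setting}, the following statements hold.
\begin{enumerate}
\item If $j\le c$, then $K_j\simeq\Omega^j_Y[-j]$, and $\pi$ induces a quasi-isomorphism from $Q_j$ to $F_*\Omega_Y^{\le j}=F_*[\cO_Y\to\dots\to\Omega^j_Y]$. Moreover, $H^i_\p(\Omega^j_Y)=0$ for $i+j<e$.
\item If $j\le c-1$, there is a map of exact triangles
\[
\begin{tikzcd}
T_{j-1}\ar{r}\ar{d}{=}&T_j\ar{r}\ar{d}{\rho_j}&{\Omega^j_Y[-j]}\ar{d}{C^{-1}}\ar{r}{+1}&{}\\
T_{j-1}\ar{r}&Q_j\ar{r}&{G\Omega^j_Y[-j]}\ar{r}{+1}&{}
\end{tikzcd}
\]
\item If $j\le c-2$, then $\pi\colon T_j\to\tau^{\le j}F_*\Omega^\bullet_Y$ is a quasi-isomorphism, $C^{-1}\colon\Omega^j_Y\to Z\Omega^j_Y/B\Omega^j_Y$ is an isomorphism, and $\Omega^j_Y$, $Z\Omega^j_Y$, and $B\Omega^j_Y$ are reflexive.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We always have $\cH^j(K_j)=\Omega^j_Y$. Near a smooth point, the $df_i$ are part of a basis of $\Omega^1_S$. There $\bigoplus_jK_j$ is the tensor product of an exterior algebra with zero differential and the $r$ complexes $R\langle t_i\rangle\to R\langle t_i\rangle df_i$, each of which resolves $R$. So $\cH^a(K_j)=0$ for $a<j$ on the smooth locus, and hence everywhere by Lemma~\ref{lem:depth}(2). The other two assertions follow from \eqref{eq:Q} and Lemma~\ref{lem:depth}(1).

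(2) By (1) and \eqref{eq:T}, we have $T_a/T_{a-1}\simeq\Omega^a_Y[-a]$ for $a\le j$. Since $T_{a-1}$ lies in degrees less than $a$, this gives
\[
T_{j-1}\simeq\tau^{<j}T_j\qquad\text{and}\qquad\cH^a(T_j)=\cH^a(T_a)\cong\Omega^a_Y\quad(a\le j).
\]
The last isomorphism sends a closed form $\omega\in Z\Omega^a_S$ to $C(\omega)|_Y$, while $\pi$ sends it to $\omega|_Y$. Hence $\pi$ induces $C^{-1}$ on $\cH^a(T_j)$. In particular, $\cH^j(\rho_j)$ is the map $C^{-1}\colon\Omega^j_Y\to\cH^j(Q_j)=G\Omega^j_Y$.

The cone of $\rho_j$ is a complex of maximal Cohen--Macaulay modules in degrees $-1,\dots,j$. By the Cartier isomorphism, it is exact in degrees less than $j$ on the smooth locus. As $j+1\le c$, Lemma~\ref{lem:depth}(2) shows that this holds everywhere. So $\tau^{<j}T_j\to\tau^{<j}Q_j$ is a quasi-isomorphism, and the truncation triangles give the diagram.

(3) The first two assertions follow from the proof of (2), applied to $j+1$. By (1), at singular points $\Omega^j_Y$ has depth at least two and $\Omega^{j+1}_Y$ has depth at least one. As $Y$ is normal, the former is reflexive and the latter is torsion-free. The kernel of a map from a reflexive sheaf to a torsion-free sheaf is reflexive. This applies first to $Z\Omega^j_Y$ and then to $B\Omega^j_Y$.
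\end{proof}

\begin{remark}\label{rem:definitions}
The definition in \cite{KW24} uses the reflexive hulls of $\Omega^j_Y$ and $B\Omega^j_Y$. If $m\ge1$ and $c\ge2m+1$, then $m\le c-2$, so by (3) its injectivity condition agrees with that of Definition~\ref{def:inj}. For hypersurfaces, this comparison is made in the appendix of \cite{MW26}.
\end{remark}

\begin{corollary}\label{cor:kernel}
Let $j\le c-1$ and $\p\in Y$. Then $H^e_\p(T_{j-1})$ is the kernel of $H^e_\p(T_j)\to H^{e-j}_\p(\Omega^j_Y)$. The map $C^{-1}\colon H^{e-j}_\p(\Omega^j_Y)\to H^{e-j}_\p(G\Omega^j_Y)$ is injective if and only if
\[
\ker\big(\rho_j\colon H^e_\p(T_j)\to H^e_\p(Q_j)\big)\subseteq H^e_\p(T_{j-1}).
\]
\end{corollary}

\begin{proof}
The first assertion holds because $H^{e-j-1}_\p(\Omega^j_Y)=0$. For the second, it suffices to show that $\ker\rho_j$ maps onto $\ker C^{-1}$. By the diagram in Proposition~\ref{prop:models}(2), an element $\xi\in\ker C^{-1}$ has zero image in $H^{e+1}_\p(T_{j-1})$, so it lifts to some $u\in H^e_\p(T_j)$. The element $\rho_j(u)$ vanishes in $H^{e-j}_\p(G\Omega^j_Y)$, so $\rho_j(u)=\rho_j(u')$ for some $u'\in H^e_\p(T_{j-1})$. Then $u-u'$ lies in $\ker\rho_j$ and lifts $\xi$.
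\end{proof}

\subsection{The socle}
Fix $\p\in Y$ and localise $S$ at $\p$. For a maximal Cohen--Macaulay $R$-module $M$, there are isomorphisms
\[
\Soc H^e_\p(M)\cong\Ext^e_S(\kappa,M)\cong\Tor^S_r(\kappa,M),
\]
natural in $M$. The second comes from the self-duality of the Koszul resolution of $\kappa$.

Suppose that $M=F_*(P/(s)P)$, where $P$ is an $S[t]$-module, finite free over $S$, on which the Koszul complex of $s_1,\dots,s_r$ is a resolution. Applying $F_*$ to this complex gives a free resolution of $M$. Hence
\begin{equation}\label{eq:socle}
\Soc H^e_\p(M)\cong\{u\in P/\p^{[p]}P:\ s_1u=\dots=s_ru=0\}.
\end{equation}
This is natural for all $S^p$-linear maps $P\to P'$ that commute with the $s_i$. In particular, it is compatible with $\nabla$, and with multiplication by elements of $S$ on $P$.

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:socle}
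Assume that $IS_\p\subseteq\p^2S_\p$. Then \eqref{eq:socle} gives identifications
\[
\Soc H^e_\p(T_j)=\bigoplus_{|\bb|\le j}\kappa^p\sigma_\bb\subseteq A_\p\langle t\rangle,\qquad \Soc H^e_\p(Q_l)\subseteq A_\p\langle t\rangle/J^{[l+1]},
\]
under which $T_j\to Q_l$ induces reduction modulo $J^{[l+1]}$. In particular, $\rho_j$ is injective on $H^e_\p(T_j)$ if and only if $(H_j)$ holds at $\p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:depth}(1), we have $H^e_\p(Q_l)\subseteq H^e_\p(Q^0_l)$. Applying \eqref{eq:socle} to $P=S\langle t\rangle/J^{[l+1]}$ gives the assertion about $Q_l$.

Let $P_j\subseteq S\langle t\rangle$ and $\cD_j=P_j/(s)P_j$ be the sums of the terms with $|\bb|\le j$ in \eqref{eq:decomp}. The $(t)$-adic filtration of $P_j$ is finite, with free graded pieces on which $s_i$ acts as $-f_i$. So \eqref{eq:socle} applies to $P_j$ and to $P_j\otimes\Omega^1_S$. The module $T^0_j$ is the kernel of the map
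\[
F_*\cD_j\to F_*\big((\cD_j/\cD_{j-1})\otimes_S\Omega^1_S\big)
\]
induced by $\nabla$. Its image and cokernel are sums of copies of $B\Omega^1_S\otimes R$ and $G\Omega^1_S\otimes R$. They are projective, so the functor $\Soc H^e_\p$ preserves this kernel. Also, $T^1_j$ is a direct summand of $F_*(\cD_j\otimes\Omega^1_S)$. By Lemma~\ref{lem:depth}(1), we conclude that
\[
\Soc H^e_\p(T_j)=\{u\in P_j/\p^{[p]}P_j:\ \nabla u=0,\ s_1u=\dots=s_ru=0\}.
\]

We solve these equations in the larger ring $\Gamma_\p\langle t\rangle$. Since the $f_i$ have divided powers in $\Gamma_\p$, the substitution $t\mapsto t-f$ is an automorphism of this ring. Thus $u$ can be written uniquely as $\sum u_\ba s^{[\ba]}$ with $u_\ba\in\Gamma_\p$. We have $\nabla s^{[\ba]}=0$, so
\[
\nabla u=\sum_\ba s^{[\ba]}\,du_\ba.
\]
By \eqref{eq:poincare}, $\nabla u=0$ if and only if every $u_\ba$ lies in $\kappa^p$. Next, $s_is^{[\ba]}=(a_i+1)s^{[\ba+\be_i]}$. So $u$ is killed by all the $s_i$ if and only if $u_\ba=0$ unless $\ba=\bb^*$ for some $\bb$. The solutions in $\Gamma_\p\langle t\rangle$ are therefore the $\kappa^p$-linear combinations of the $\sigma_\bb$.

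By Lemma~\ref{lem:dp}(1), the coefficients of $\sigma_\bb$ lie in $A_\p$. Only the $t^{[\ba]}$ with $\ba\le\bb^*$ occur in it, and $\sigma_\bb\equiv t^{[\bb^*]}$ modulo $\p$. Hence a combination of the $\sigma_\bb$ lies in $P_j/\p^{[p]}P_j$ exactly when it involves only indices with $|\bb|\le j$. The description of $T_j\to Q_l$ follows from the naturality of \eqref{eq:socle}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
Suppose that $(H_0),\dots,(H_m)$ hold at $\m$. By Lemma~\ref{lem:presentation}(3), we may shrink $Y$ so that they hold at every closed point. Then $c\ge2m+1$ by Lemma~\ref{lem:codim}, and in particular $m\le c-1$.

Let $\m'$ be any closed point and let $j\le m$. By Lemma~\ref{lem:presentation}(2), we may change the embedding near $\m'$ so that $I\subseteq(\m')^2$. Then $\rho_j$ is injective at $\m'$ by Proposition~\ref{prop:socle}, and $C^{-1}$ is injective on $H^{d-j}_{\m'}(\Omega^j_Y)$ by Corollary~\ref{cor:kernel}. The lower local cohomology of $\Omega^j_Y$ vanishes by Proposition~\ref{prop:models}(1). So $Y$ is $m$-$F$-injective.

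Conversely, suppose that $Y$ is $m$-$F$-injective, so that again $m\le c-1$. We may assume that $I\subseteq\m^2$. We show by induction on $j\le m$ that $\rho_j$ is injective at $\m$. By Corollary~\ref{cor:kernel}, its kernel lies in $H^d_\m(T_{j-1})$. The composite $T_{j-1}\to Q_j\to Q_{j-1}$ is $\rho_{j-1}$, so this kernel lies in $\ker\rho_{j-1}=0$. Proposition~\ref{prop:socle} now gives $(H_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:hyp}, the conditions $(H_0),\dots,(H_m)$ hold at $\m$ if and only if $\nu_\m(f)\ge(m+1)(p-1)$. Now apply Theorem~\ref{thm:lci}.
\end{proof}

We record a version in a single degree, which is also valid at non-closed points.

\begin{lemma}\label{lem:single}
Let $Y=V(f)$ be a hypersurface, let $m\le c-1$, and let $\p\in\Sing(Y)$. If $C^{-1}$ is injective on $H^{e-m}_\p(\Omega^m_Y)$, then $\nu_\p(f)\ge(m+1)(p-1)$.
\end{lemma}

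\begin{proof}
By Proposition~\ref{prop:socle}, the element $\sigma_m\in H^e_\p(T_m)$ does not lie in $H^e_\p(T_{m-1})$. Hence $\rho_m(\sigma_m)\ne0$ by Corollary~\ref{cor:kernel}, and Lemma~\ref{lem:hyp} gives the inequality.
\end{proof}

\section{Proof of the criterion for higher $F$-rationality}\label{s:rational}

On a smooth variety, the iterated Cartier operators $C_l\colon Z_l\Omega^j\to\Omega^j$ are defined by $Z_0\Omega^j=\Omega^j$ and
\[
Z_{l+1}\Omega^j=\{\omega\in F_*Z_l\Omega^j:C_l(\omega)\in Z\Omega^j\},\qquad C_{l+1}=C\circ C_l.
\]
The map $C_{l+1}$ also factors as $Z_{l+1}\Omega^j\xrightarrow{C}Z_l\Omega^j\xrightarrow{C_l}\Omega^j$. On a normal variety $Y$, pushing forward from the smooth locus gives maps $C_l\colon Z_l\Omega^{[j]}_Y\to\Omega^{[j]}_Y$.

We use the following characterisation, which the reader may take as the definition. For $m=0$ it is the usual $F$-rationality.

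\begin{theorem}[{\cite[Definition 1.1 and Theorem A]{KW26}}]\label{thm:KW}
A normal affine variety $Y$ of dimension $d$ over $k$ is $m$-$F$-rational if and only if the following conditions hold:
\begin{enumerate}
\item $Y$ is $F$-rational and $\codim_Y\Sing(Y)\ge2m+2$;
\item $C_1\colon Z_1\Omega^{[j]}_Y\to\Omega^{[j]}_Y$ is surjective for $j\le m$;
\item for every closed point $\m$, the map $C_l\colon H^i_\m(Z_l\Omega^{[j]}_Y)\to H^i_\m(\Omega^{[j]}_Y)$ is zero when $1\le j\le m$, $i+j\le d$, and $l\gg0$.
\end{enumerate}
\end{theorem}

For the rest of this section, $Y=D=V(f)$ is a hypersurface. Suppose that $1\le j\le c-2$. By Proposition~\ref{prop:models}(3), we have $\Omega^{[j]}_D=\Omega^j_D$ and $Z_1\Omega^{[j]}_D=Z\Omega^j_D$, and $C=C_1$ is surjective. Since pushforward preserves fibre products, induction on $l$ shows that $C_l$ is surjective and that
\begin{equation}\label{eq:Zl}
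0\to Z_{l+1}\Omega^{[j]}_D\to F_*Z_l\Omega^{[j]}_D\oplus Z\Omega^j_D\to F_*\Omega^j_D\to0
\end{equation}
is exact. For $\p\in\Sing(D)$, set
\[
M=H^{e-j}_\p(Z\Omega^j_D),\qquad N=H^{e-j}_\p(\Omega^j_D),\qquad N_l=C_l\big(H^{e-j}_\p(Z_l\Omega^{[j]}_D)\big)\subseteq N.
\]
There are two maps $M\to N$. The Cartier operator induces a linear map $C$. The inclusion $Z\Omega^j_D\subseteq F_*\Omega^j_D$ induces a map $\iota$ with $\iota(az)=a^p\iota(z)$. By \eqref{eq:Zl},
\begin{equation}\label{eq:recursion}
N_0=N,\qquad N_{l+1}=C\big(\iota^{-1}(N_l)\big).
\end{equation}

\begin{lemma}\label{lem:correspondence}
With this notation, let $\nu=\nu_\p(f)$ and $w_j=f^{[(j+1)(p-1)]}\in A_\p$.
\begin{enumerate}
\item The socle of $N$ has dimension at most one.
\item The socle of $M$ is spanned by the $\sigma_b$ with $b\le j$ and $pb+p-j>\nu$.
\item If $\sigma_j\in M$, then $C(\sigma_j)$ spans $\Soc N$, and $\iota(\sigma_j)\in\Soc N$ if and only if $\p w_j=0$.
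\item If $w_j\ne0$, then $C$ and $\iota$ are injective on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N=H^e_\p(K_j)\subseteq H^e_\p(R)\,t^{[j]}$, and $R$ is Gorenstein. This gives (1).

Consider the following diagram of complexes with exact rows:
\[
\begin{tikzcd}
0\ar{r}&{Z\Omega^j_D[-j]}\ar{r}\ar{d}&\tau^{\le j}F_*\Omega^\bullet_D\ar{r}\ar{d}&F_*\Omega^{\le j-1}_D\ar{r}\ar{d}{=}&0\\
0\ar{r}&{F_*\Omega^j_D[-j]}\ar{r}&F_*\Omega^{\le j}_D\ar{r}&F_*\Omega^{\le j-1}_D\ar{r}&0.
\end{tikzcd}
\]
By Proposition~\ref{prop:models}, the middle column is identified with $\rho_j\colon T_j\to Q_j$, and the right column with $Q_{j-1}$. Since $H^{e-1}_\p(Q_{j-1})=0$, we obtain
\[
M=\ker\big(H^e_\p(T_j)\to H^e_\p(Q_{j-1})\big),\qquad F_*N\subseteq H^e_\p(Q_j).
\]
Under these identifications, $\iota$ is the restriction of $\rho_j$. The map $C$ is the restriction of $H^e_\p(T_j)\to N$, whose kernel is $H^e_\p(T_{j-1})$.

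Part (2) now follows from Proposition~\ref{prop:socle} and Lemma~\ref{lem:hyp}. In (3), we have $C(\sigma_j)\ne0$ because $\sigma_j\notin H^e_\p(T_{j-1})$. Moreover, \eqref{eq:socle} identifies $\iota(\sigma_j)$ with $\pm w_jt^{[j]}$. This identification is compatible with multiplication by $S$ on $N$ and on $A_\p t^{[j]}$, which proves (3).

In (4), the maps $\rho_j$ and $\rho_{j-1}$ are injective by Lemma~\ref{lem:hyp} and Proposition~\ref{prop:socle}. So $\iota$ is injective, and $\ker C=M\cap H^e_\p(T_{j-1})=\ker\rho_{j-1}=0$.
\end{proof}

We will use one standard fact. Let $\Phi$ be an injective additive endomorphism of an $S_\p$-module $N'$ of finite length, with $\Phi(az)=a^p\Phi(z)$. Then
\begin{equation}\label{eq:finite}
\p N'=0,
\end{equation}
because $\Phi^l(\p N')\subseteq\p^{[p^l]}N'=0$ for $l\gg0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The case $m=0$ is classical (cf.\ \cite{Fed83,FW89,Smi97}), and we recall the argument. Frobenius sends a generator of $\Soc H^e_\p(R)$ to an element with annihilator $(\p^{[p]}:f^{p-1})$. So it preserves the socle if and only if $\p f^{p-1}=0$ in $A_\p$, and this cannot happen at a singular point of an $F$-rational variety. Conversely, if it happens at no singular point, then $D$ is $F$-injective. At a generic point of the non-$F$-rational locus, the tight closure of zero in $H^e_\p(R)$ would be a non-zero Frobenius stable submodule of finite length. By \eqref{eq:finite} it would be the socle, a contradiction. From now on, $m\ge1$.

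\medskip\noindent\textbf{Necessity.} Let $D$ be $m$-$F$-rational, so that $c\ge2m+2$. Suppose that $\p w_m=0$ for some $\p\in\Sing(D)$, and take $j=m$ above. By Lemma~\ref{lem:dp}(2), we have $\nu_\p(f)\le(m+1)(p-1)$. Lemma~\ref{lem:correspondence} then shows that $\sigma_m\in M$, that $C(\sigma_m)$ spans $\Soc N\neq 0$, and that $\iota(\sigma_m)\in\Soc N$. By \eqref{eq:recursion} and induction, $\Soc N\subseteq N_l$ for every $l$.

By \eqref{eq:duality}, the map induced by $C_l$ on $\Ext^{m+1}_S(-,S)$ is thus non-zero at $\p$, and hence at any closed point $\m\supseteq\p$. So $C_l$ is non-zero on $H^{d-m}_\m$ for every $l$, contradicting Theorem~\ref{thm:KW}.

\medskip\noindent\textbf{Sufficiency.} Suppose that $\p w_m\ne0$ at every singular point. By Lemma~\ref{lem:dp}(2), we also have $\p w_j\ne0$ for $j\le m$. In particular, $D$ is $F$-rational. By Lemma~\ref{lem:dp}(1), we have $\p^{2(m+1)(p-1)+1}A_\p\ne0$, so $h>2m+2$ at every singular point. Hence $c\ge2m+2$. In view of Proposition~\ref{prop:models}, it remains to check condition (3) of Theorem~\ref{thm:KW} for $i=d-j$.

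Fix $1\le j\le m$. The kernels of the maps
\[
\Ext^{j+1}_S(\Omega^j_D,S)\to\Ext^{j+1}_S(Z_l\Omega^{[j]}_D,S)
\]
increase with $l$, so they stabilise. By \eqref{eq:duality}, we must show that the quotient by the stable kernel is zero. If it is not, let $\p$ be a generic point of its support. This point is singular, since $\Omega^j_D$ has projective dimension one over $S$ at smooth points. At $\p$, the modules $N_l$ stabilise to a non-zero module $N_\infty$ of finite length.

By Lemma~\ref{lem:correspondence}(4) and \eqref{eq:recursion}, the rule $\Phi(C(z))=\iota(z)$ defines an injective $p$-linear endomorphism of $N_\infty$. Thus $\p N_\infty=0$ by \eqref{eq:finite}. It follows that there is a non-zero $z\in\Soc M$ with $\iota(z)\in\Soc N$. Since $\nu_\p(f)\ge(j+1)(p-1)$, Lemma~\ref{lem:correspondence}(2) shows that $z$ is a multiple of $\sigma_j$. Then $\p w_j=0$ by Lemma~\ref{lem:correspondence}(3), a contradiction.
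\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
All the statements are local.

(1) By \eqref{eq:duality}, the injectivity of $C^{-1}$ on $H^{d-m}_\m(\Omega^m_D)$ at closed points implies its injectivity on $H^{e-m}_\p(\Omega^m_D)$ at all points. Lemma~\ref{lem:single} gives $\nu_\p(f)\ge(m+1)(p-1)>m(p-1)$ for every singular $\p$. Hence $\p f^{[m(p-1)]}\ne0$ by Lemma~\ref{lem:dp}(2), and Theorem~\ref{thm:main}(2) applies.

(2) This follows from Lemma~\ref{lem:single} and Theorem~\ref{thm:main}(1).

(3) We have $(f+g)^{[N]}=\sum_a f^{[a]}\otimes g^{[N-a]}$, and the non-zero terms are linearly independent by Lemma~\ref{lem:dp}(3). So $\nu(f+g)=\nu(f)+\nu(g)$ at the origin, and Theorem~\ref{thm:main}(1) applies.

(4) Let $f_{r+1}$ be a local equation of the divisor. If $(H_j)$ fails for $f_1,\dots,f_r$ at a closed point of the divisor, then multiplying a relation by $s_{r+1}^{[p-1]}$ shows that it fails for $f_1,\dots,f_{r+1}$. Now use Theorem~\ref{thm:lci}.
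\end{proof}

\section{Counterexamples in higher codimension}

For one equation, the vanishing of $f^{[N]}$ forces that of all higher divided powers. For several equations, $f^{[\bu]}$ can vanish at $\bu=(p-1,\dots,p-1)$ and still be non-zero when one entry of $\bu$ is $p-2$ and the others are large. We construct equations with this behaviour.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $r=m+1$. Take a finite set $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_r$, and colour its elements with the colours $1,\dots,r$ so that the block $\Sigma_i$ has $p-2$ elements of colour $i$ and $pr$ elements of each other colour. Let $S$ be the polynomial ring over $k$ in the variables
\[
x_{iv}\quad(1\le i\le r,\ v\in\Sigma),\qquad y_{vw}\quad(v,w\in\Sigma\text{ in different blocks}),
\]
and let $\m$ be the origin. Define
\[
\mu_v=\prod_{i=1}^rx_{iv}^{p-1}\prod_wy_{vw}^{p-1}y_{wv},\qquad \lambda_i=\prod_{v\in\Sigma}x_{iv}\quad(2\le i\le r).
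\]
Let $\lambda_1$ be the product of all the variables that do not occur in $\lambda_2,\dots,\lambda_r$. Set
\[
f_i=\sum_{v\text{ of colour }i}\mu_v,\qquad g_i=f_i+\lambda_i.
\]

\medskip\noindent\textbf{Step 1: the divided powers.} In $A_\m$ we have $\mu_v^2=0$ and $\lambda_i\mu_v=0$. We also have $\mu_v\mu_w=0$ if $v$ and $w$ lie in different blocks. Within one block, the $\mu_v$ involve disjoint sets of variables. By \eqref{eq:formula}, for $0\ne\bu\in\bZ^r_{\ge0}$,
\[
f^{[\bu]}=\sum_\Theta\prod_{v\in\Theta}\mu_v,\qquad g^{[\bu]}=f^{[\bu]}+\lambda^{[\bu]}.
\]
Here $\Theta$ runs over the subsets of a single block with exactly $u_i$ elements of colour $i$ for every $i$. The term $\lambda^{[\bu]}$ is $\prod\lambda_i^{u_i}/u_i!$ if all $u_i<p$, and is zero otherwise.

The monomials attached to different sets $\Theta$ are distinct and non-zero in $A_\m$. They differ from the monomials $\prod\lambda_i^{u_i}$, each of which involves a variable $x_{iv}$ for every $v\in\Sigma$. Hence the non-zero elements among the $f^{[\bu]}$ are linearly independent, and the same holds for the $g^{[\bu]}$.

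\medskip\noindent\textbf{Step 2: the conditions $(H_j)$.} Let $1\le j\le m$ and $|\bb|\le j$. Since $|\bb|<r$, some $b_i$ is zero. The vector $\bb^*-\be_i$ has $i$-th entry $p-2$, and its other entries are less than $pr$. So $\Sigma_i$ contains a set $\Theta$ with these colour counts. Thus, for both $f$ and $g$, the entry of $\HW_j$ in row $\bb$ and column $\be_i$ is non-zero. The non-zero entries in that column are linearly independent by Step 1, so row $\bb$ cannot occur in a linear relation. Hence $(H_j)$ holds for $f$ and for $g$ when $1\le j\le m$.

No block has $p-1$ elements of every colour. Therefore, in $A_\m$,
\begin{equation}\label{eq:example}
(f_1\cdots f_r)^{p-1}=0,\qquad(g_1\cdots g_r)^{p-1}=(\lambda_1\cdots\lambda_r)^{p-1}.
\end{equation}
The last element generates the socle of $A_\m$, since $\lambda_1\cdots\lambda_r$ is the product of all the variables. So $(H_0)$ holds for $g$ and fails for $f$.

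\medskip\noindent\textbf{Step 3: isolating the singularity.} Let $n=\dim S$ and choose $l>n(p-1)$. Let $W\subseteq\m^{[p]}$ be the span of the monomials of degrees $l$ and $l+1$. Adding elements of $W$ to the equations does not affect Steps 1 and 2.

At each closed point other than the origin, $W$ surjects onto the space of $1$-jets. Hence the perturbations for which all $r$ equations vanish at that point, with Jacobian of rank less than $r$, have codimension $r+(n-r+1)=n+1$ in $W^r$. A general perturbation therefore defines a complete intersection that is smooth away from the origin. Let $Y_1$ and $Y_2$ be obtained in this way from $g$ and $f$. Their dimension is at least $2m+1$ by Lemma~\ref{lem:codim}.

The variety $Y_1$ is $m$-$F$-injective by Theorem~\ref{thm:lci}. Frobenius sends a generator of $\Soc H^d_\m(\cO_{Y_1})$ to an element with annihilator $(\m^{[p]}:(g_1\cdots g_r)^{p-1})$, which equals $\m$ by \eqref{eq:example}. So the socle is a proper non-zero Frobenius stable submodule, and $Y_1$ is not $F$-rational \cite{Smi97}.

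For $Y_2$, Proposition~\ref{prop:socle} and Corollary~\ref{cor:kernel} give the injectivity for $1\le j\le m$. By \eqref{eq:example} and Fedder's criterion, $Y_2$ is not $F$-injective.
\end{proof}

\section{Proof of the theorem on reduction modulo $p$}\label{s:char0}

We use the following form of the ordinarity conjecture (cf.\ \cite{MS11} and \cite[Conjecture 1.3]{KW24}).

\begin{conjecture}\label{conj:ord}
Let $W$ be a smooth projective scheme, not necessarily connected, over a finitely generated subring $\Lambda\subseteq\bC$. Then the closed points $s$ such that $H^i(W_s,B\Omega^j_{W_s})=0$ for all $i$ and $j$ are dense in $\Spec\Lambda$.
\end{conjecture}

We need two results in characteristic zero. First, the singular locus of an $m$-Du Bois local complete intersection has codimension at least $2m+1$ \cite{MP22}. Second, let $W\subseteq\bP^N_\bC$ be a set-theoretic complete intersection and let $\mathcal L$ be an ample line bundle on it. The local cohomological defect of $W$ is zero, so the dual Nakano vanishing theorem of \cite{PS25} gives
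\begin{equation}\label{eq:nakano}
H^i(W,\DDB^j_W\otimes\mathcal L^{-1})=0\qquad\text{for }i+j<\dim W.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $Y$ has pure dimension $d\ge1$. The aim is to embed the socle of $H^{d-j}_\m(\Omega^j)$ into a global cohomology group on which ordinarity makes $C^{-1}$ injective.

\medskip\noindent\textbf{Step 1: a compactification.} Fix a closed point $y\in Y$. Embed an affine neighbourhood of $y$ as a locally closed subvariety of $\bP^N$, and take $N-d$ general forms of large degree in the ideal of its closure. They generate this ideal at $y$, and their zero set $V$ has pure dimension $d$. Thus $V$ is a set-theoretic complete intersection, and a neighbourhood $U$ of $y$ in $Y$ is open in $V$. We make no claim about the singularities of $V$ outside $U$.

Let $\epsilon\colon V_\bullet\to V$ be a finite semi-simplicial hyperresolution with smooth projective terms \cite{GNPP88}. Let $H\subseteq V$ be a general hypersurface section of large degree. Then $y\notin H$, and we shrink $U$ so that it misses $H$. By Bertini's theorem, $H_\bullet=\epsilon^{-1}(H)$ consists of smooth divisors, and it computes the Du Bois complexes of $H$. Set
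\[
\DDB^j_{V,H}:=R\epsilon_*\big[\Omega^j_{V_\bullet}\to\Omega^j_{H_\bullet}\big],
\]
with the two terms in degrees $0$ and $1$. For $j\le m$, the assumption on $Y$ says that
\begin{equation}\label{eq:DB}
\Omega^j_U\to\DDB^j_{V,H}|_U\ \text{ is an isomorphism.}
\end{equation}

\medskip\noindent\textbf{Step 2: global generation.} The kernel of the surjection $\Omega^j_{V_\bullet}\to\Omega^j_{H_\bullet}$ contains $\Omega^j_{V_\bullet}(-H_\bullet)$, with quotient $\Omega^{j-1}_{H_\bullet}(-H_\bullet)$. This gives an exact triangle
\[
\DDB^j_V(-H)\to\DDB^j_{V,H}\to\DDB^{j-1}_H(-H)\xrightarrow{+1}.
\]
Since $H$ is a set-theoretic complete intersection of dimension $d-1$, we have $H^{d-j-1}(H,\DDB^{j-1}_H(-H))=0$ by \eqref{eq:nakano}. So the first map of the triangle is injective on $H^{d-j}(V,-)$.

Write $\bD=R\mathcal Hom_{\bP^N}(-,\omega_{\bP^N}[N])$. By Serre duality, the map
\[
H^{j-d}\big(\bP^N,\bD\DDB^j_{V,H}\big)\to H^{j-d}\big(\bP^N,(\bD\DDB^j_V)(H)\big)
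\]
is surjective. As $H$ has large degree, Serre vanishing identifies the target with the global sections of $\cH^{j-d}(\bD\DDB^j_V)(H)$, and these generate that sheaf. Hence, for $j\le m$,
\begin{equation}\label{eq:generation}
H^{j-d}\big(\bP^N,\bD\DDB^j_{V,H}\big)\ \text{ generates }\ \cH^{j-d}\big(\bD\DDB^j_{V,H}\big)\ \text{ at every point of }U.
\end{equation}

\medskip\noindent\textbf{Step 3: reduction.} Cover $Y$ by finitely many such open sets $U$, and spread out all the data over a finitely generated ring $\Lambda\subseteq\bC$. On each fibre, define $\DDB^j_{V,H}$ by the same formula, using the fibres of $V_\bullet$ and $H_\bullet$. After localising $\Lambda$, generic flatness and base change ensure that \eqref{eq:DB} and \eqref{eq:generation} hold on every geometric fibre. We may also assume that the fibres of $V_\bullet$ and $H_\bullet$ are smooth, and that those of $Y$ are local complete intersections with singular locus of codimension at least $2m+1$.

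Apply Conjecture~\ref{conj:ord} to the disjoint union of all the terms of all the $V_\bullet$ and $H_\bullet$. Let $s$ belong to the resulting dense set. By Theorem~\ref{thm:lci}, $m$-$F$-injectivity can be checked over the algebraic closure of the residue field. We pass to the geometric fibre over $s$, keeping the same notation.

Let $\m\in U$ be a closed point and let $j\le m$. Set $\underline G^j_{V,H}=R\epsilon_*[G\Omega^j_{V_\bullet}\to G\Omega^j_{H_\bullet}]$. By the functoriality of $C^{-1}$, the following diagram commutes:
\[
\begin{tikzcd}
H^{d-j}_\m(\Omega^j_U)\ar{r}{\cong}\ar{d}{C^{-1}}&H^{d-j}_\m(\DDB^j_{V,H})\ar{r}\ar{d}&H^{d-j}(V,\DDB^j_{V,H})\ar{d}\\
H^{d-j}_\m(G\Omega^j_U)\ar{r}&H^{d-j}_\m(\underline G^j_{V,H})\ar{r}&H^{d-j}(V,\underline G^j_{V,H}).
\end{tikzcd}
\]
By \eqref{eq:GB} and ordinarity, $C^{-1}$ is an isomorphism on the cohomology of each term of $V_\bullet$ and $H_\bullet$. So the right vertical map is an isomorphism.

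Suppose that $\xi\in\Soc H^{d-j}_\m(\Omega^j_U)$ is killed by $C^{-1}$. Then $\xi$ vanishes in $H^{d-j}(V,\DDB^j_{V,H})$. Local duality identifies $\xi$ with a linear functional on the fibre of $\cH^{j-d}(\bD\DDB^j_{V,H})$ at $\m$. By the compatibility of local and global duality, this functional vanishes on every global class. Hence $\xi=0$ by \eqref{eq:generation}.

Thus $C^{-1}$ is injective on $H^{d-j}_\m(\Omega^j_U)$. The lower local cohomology vanishes by Proposition~\ref{prop:models}(1), so the fibre $Y_s$ is $m$-$F$-injective.
\end{proof}

\end{document}
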